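\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\xdi}{\mathbf{X}_{\ii}^{\mathrm{dec}}}
\newcommand{\xui}{\mathbf{X}_{\ii}}
\newcommand{\edi}{\epsilon_{\ii}^{\mathrm{dec}}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\Ind}[1]{\mathbf{1}_{#1}}
\DeclareMathOperator{\LL}{LL}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}

\title{A short proof of the LIL for $U$-statistics in Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Adamczak--Lata{\l}a characterization of the bounded law of the iterated logarithm for Hilbert space valued $U$-statistics of any order, including the two-sided estimate of the $\limsup$. The argument is conditional on the sample and needs no exponential inequalities for $U$-statistics. The deepest result quoted without proof is the hypercontractivity of Rademacher chaoses.
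\end{abstract}

\section{Introduction}

A $U$-statistic of order $d$ satisfies the bounded law of the iterated logarithm (LIL) if it is almost surely $O((m\log\log m)^{d/2})$, where $m$ is the size of the sample. For real canonical kernels a finite second moment is sufficient \cite{AG}, but for $d\ge2$ it is not necessary \cite{GZh}. The exact conditions were found for $d=2$ by Gin\'e, Kwapie\'n, Lata{\l}a and Zinn \cite{GKLZ}, and for all $d$ by Adamczak and Lata{\l}a \cite{AL1}. In Hilbert spaces the case $d=1$ is due to Goodman, Kuelbs and Zinn \cite{GKZ}, and the general case again to Adamczak and Lata{\l}a \cite{AL2}. Their theorem says that a symmetric kernel $h$ satisfies the LIL exactly when it is canonical, $|h|^2/(\log\log|h|)^d$ is integrable, and certain truncated tensor norms of $h$ grow slowly enough.

The proof in \cite{AL2}, the only one we know of, has three demanding parts. The first is a sharp moment inequality for $U$-statistics, which rests on \cite{A} and, through it, on the estimates for Gaussian chaoses in \cite{L2}. The second is a double induction on sections of sets, refining \cite{L1}, which gives the integrability condition. The third is a four-step truncation that makes the moment inequality applicable. The proof also uses decoupling and maximal inequalities for tails, and the real-valued theorem. The Gaussian estimates have since received a short proof by Aden-Ali \cite{AA}, but this does not affect the other steps.

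In this article we prove the same theorem along a different route. We obtain the integrability condition by stopping a reverse martingale (Lemma \ref{integrability}). For sufficiency we randomize and condition on the sample, which leaves a Rademacher chaos. Its moments are governed by the tensor norms of $h$ with respect to the empirical measures. The square of such a norm depends on each marginal measure only through a covariance operator. Hence the empirical measures can be exchanged for the true one, one at a time, by a variance computation, and the errors form a telescoping series (Lemma \ref{sampling}). The resulting estimate concerns a convex function of the randomized sum, so the inequalities of Jensen and Doob carry it back to the original $U$-statistic. We do not recover the moment inequalities of \cite{AL2}, which have uses beyond the LIL.

Several ingredients are borrowed. Lemma \ref{upper} is Lata{\l}a's estimate \cite{L2}, proved by Aden-Ali's method. Lemma \ref{lower} and its use in the necessity of the growth conditions follow \cite{AL1,AL2}, and the series in Lemma \ref{toseries} comes from \cite{GZh}. Randomizing and conditioning on the sample is the approach of Ledoux and Talagrand \cite{LT} to the LIL for sums. The stopping argument is modelled on the reverse maximal inequality of Stein and Gundy \cite{S,G}. Comparing covariance operators in the Hilbert--Schmidt norm is a standard device in the study of kernel matrices, see e.g.\ \cite{RBV}.

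Section \ref{chaos} contains the estimates for Rademacher chaoses, and Section \ref{reduction} reduces the LIL to the convergence of series. In Section \ref{randomized} we state a criterion for this convergence (Theorem \ref{core}), whose two halves are proved in Sections \ref{necessity} and \ref{sufficiency}. The characterization of the LIL (Theorem \ref{main}) is deduced in Section \ref{final}.

\section{Notation}

Let $X_i$, $X_i^{(j)}$ ($i\in\N$, $1\le j\le d$) be i.i.d.\ random variables with law $\bP$ on a Polish space $\Sigma$, and let $\varepsilon_i^{(j)}$ be independent Rademacher variables, independent of them. A kernel is a measurable function $h\colon\Sigma^d\to H$, where $(H,|\cdot|)$ is a real separable Hilbert space.

We follow the conventions of \cite{AL2}. Thus $I_d=\{1,\dots,d\}$, $X=(X_1,\dots,X_d)$ and $X_I=(X_j)_{j\in I}$, and $\E_I$ denotes integration in $X_I$. Under an expectation $h$ stands for $h(X)$. An integrable kernel is \emph{canonical} if $\E_jh=0$ a.s.\ for every $j\in I_d$. For $\ii\in\N^d$ we put $|\ii|=\max_ji_j$ and
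\[
\xui=(X_{i_1},\dots,X_{i_d}),\qquad
\xdi=(X^{(1)}_{i_1},\dots,X^{(d)}_{i_d}),\qquad
\edi=\varepsilon^{(1)}_{i_1}\cdots\varepsilon^{(d)}_{i_d}.
\]
A pair $(K,\J)$ always consists of a set $K\subseteq I_d$, possibly empty, and a partition $\J=\{J_1,\dots,J_k\}$ of $I_d\setminus K$ into $k=\deg\J\ge0$ nonempty sets. We also write $J_0=K$.

Let $\LL t=\log\log(t\vee e^e)$. Throughout,
\[
N=2^n,\qquad \ell_n=\log(n+2),\qquad a_n=(N\ell_n)^{d/2}.
\]
Note that $\LL(N^c)/\ell_n\to1$ for each $c>0$. For a finite set $A\subset\N$ let $U(A)$ be the sum of $h(\xui)$ over all $\ii\in A^d$ with distinct coordinates, and let
\[
U_m=U(\{1,\dots,m\}),\qquad V_m=\sum_{|\ii|\le m}h(\xdi),\qquad R_n=\sum_{|\ii|\le N}\edi h(\xdi).
\]
For a real kernel $\psi$ and $n\ge0$ put $M_n\psi=N^{-d}\sum_{|\ii|\le N}\psi(\xdi)$. Two terms of this sum are independent unless their multi-indices agree in some coordinate, which happens for a fraction at most $d/N$ of all pairs. Estimating the variance, we get
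\begin{equation}\label{variance}
\E|M_n\psi-\E\psi|\le\sqrt{d/N}\,\|\psi\|_\infty.
\end{equation}

The symbol $L_d$ denotes positive constants that depend only on $d$ and may change from line to line.

\section{Moment inequalities for Rademacher chaoses}\label{chaos}

Let $A=(A_\ii)_{|\ii|\le N}$ be an array of vectors of $H$ and let $S=\sum_\ii\edi A_\ii$. We write $|A|=(\sum_\ii|A_\ii|^2)^{1/2}$, so that $\|S\|_2=|A|$. The Bonami--Borell hypercontractive inequality \cite[Section 3.2]{dlPG} states that
\[
\|S\|_q\le\Big(\frac{q-1}{p-1}\Big)^{d/2}\|S\|_p,\qquad 1<p<q<\infty.
\]
Take $q=2p$ and apply the Paley--Zygmund inequality to $|S|^p$. For $p\ge2$ this gives
\begin{equation}\label{PZ}
\p\big(|S|\ge\tfrac12\|S\|_p\big)\ge\tfrac9{16}\,3^{-dp}\ge e^{-2dp}.
\end{equation}
In particular $|A|\le L_d\E|S|$. Both facts remain true for chaoses of order less than $d$.

\begin{defi}\label{arraynorm}
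For an $H$-valued array $\alpha^{(0)}=(\alpha^{(0)}_{\ii_K})$ and real arrays $\alpha^{(l)}=(\alpha^{(l)}_{\ii_{J_l}})$, $1\le l\le k$, let
\[
A(\alpha)=\sum_{|\ii|\le N}\langle A_\ii,\alpha^{(0)}_{\ii_K}\rangle\prod_{l=1}^k\alpha^{(l)}_{\ii_{J_l}}.
\]
(If $K=\emptyset$, then $\alpha^{(0)}$ is a single vector.) We define $\|A\|_{K,\J}$ as the supremum of $A(\alpha)$ under the constraints $|\alpha^{(l)}|\le1$, $0\le l\le k$.
\end{defi}

\begin{lemma}\label{upper}
For $p\ge1$ we have $\|S\|_p\le L_d\max_{K,\J}p^{\deg\J/2}\|A\|_{K,\J}$.
\end{lemma}

\begin{proof}
Any partition of the indices of a real array $B$ into $r$ blocks turns $B$ into an $r$-linear form on a product of Euclidean spaces. Let $[B]$ be the maximum of $B(x_1,\dots,x_r)$ over all partitions and all $|x_1|,\dots,|x_r|\le\sqrt p$.

We may assume that $\dim H<\infty$ and regard $A$ as a real array with $d+1$ indices, and $S$ as an array with one index. The assertion then reads $\|[S]\|_p\le L_d[A]$. It follows by $d$ conditional applications of the inequality
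\begin{equation}\label{onestep}
\big\|[T]\big\|_p\le L_d[B],\qquad T=\sum_s\varepsilon_sB^s,
\end{equation}
where $B$ has between $2$ and $d+1$ indices, $B^s$ are its slices in the last index, and $\varepsilon_s$ are independent signs.

To prove (\ref{onestep}), assume $[B]=1$ and fix a partition of the indices of $T$ into $r$ blocks. Let $G=(G_1,\dots,G_r)$ be a standard Gaussian vector in the corresponding product space, and put
\[
Z=\E_G\exp\Big(pT(G)-\frac{p^2}2\sum_sB^s(G)^2\Big).
\]
Since $\cosh t\le e^{t^2/2}$, we have $\E Z\le1$. Let $x=(x_1,\dots,x_r)$ with $|x_l|\le\sqrt p$. Replacing $G$ by $x+G$ in the integral produces the density $\exp(-\langle x,G\rangle-|x|^2/2)$, so by Jensen's inequality
\[
\log Z\ge pT(x)-\frac{p^2}2\,\E_G\sum_sB^s(x+G)^2-\frac{rp}2.
\]
By multilinearity and orthogonality, the expectation on the right equals $\sum_{I\subseteq\{1,\dots,r\}}|B_I|^2$, where $B_I$ is the array obtained by contracting $B$ with the vectors $x_l$, $l\in I$. Treating all the remaining indices, among them $s$, as one block, we see that $\sqrt p\,|B_I|\le[B]=1$. Therefore
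\[
T(x)\le2^{r-1}+\frac r2+\frac1p\log Z\le2^r+Z^{1/p}.
\]
The right-hand side does not depend on $x$ and has $L^p$ norm at most $2^r+1$. Summing over the partitions gives (\ref{onestep}).
\end{proof}

\begin{lemma}\label{lower}
Let $p\ge2$ and $|\alpha^{(l)}|\le1$ for $0\le l\le k$. Suppose that for $l\ge1$ the square of every entry of $\alpha^{(l)}$ is at most $N^{1-\#J_l}/p$. Then $p^{k/2}|A(\alpha)|\le L_d\|S\|_p$.
\end{lemma}

\begin{proof}
If $|\beta_s|\le1$ and $\sum\beta_s^2\le p$, then $\rho=\prod(1+\beta_s\varepsilon_s)$ satisfies $\|\rho\|_1=1$ and $\|\rho\|_2\le e^{p/2}$, whence $\|\rho\|_{p/(p-1)}\le e$. So for real $b_s$,
\begin{equation}\label{linear}
\sum_s\beta_sb_s=\E\Big(\rho\sum_s\varepsilon_sb_s\Big)\le e\Big\|\sum_s\varepsilon_sb_s\Big\|_p.
\end{equation}

Consider now a real chaos $S'$ in the signs of one block $J_l$, $l\ge1$, with array of coefficients $B$. Single out one index and write $S'=\sum_s\varepsilon_sS_s$. Let $B^s$ and $\alpha^s$ be the corresponding slices of $B$ and $\alpha^{(l)}$. By assumption $\sqrt p\,|\alpha^s|\le1$. We use (\ref{linear}) conditionally on $(S_s)$, with $\beta_s=\sqrt p\,|\alpha^s|\sgn S_s$, and then Jensen's inequality:
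\[
e\|S'\|_p\ge\sqrt p\sum_s|\alpha^s|\,\E|S_s|\ge\frac{\sqrt p}{L_d}\sum_s|\alpha^s||B^s|\ge\frac{\sqrt p}{L_d}|\langle B,\alpha^{(l)}\rangle|.
\]
For an $H$-valued chaos $S'$ in the signs of $K$ we have simply $\|S'\|_p\ge|B|\ge|\langle B,\alpha^{(0)}\rangle|$. It remains to apply these bounds to $K,J_1,\dots,J_k$ in turn, each time conditionally on the signs of the later blocks.
\end{proof}

\paragraph{Remark} The Gaussian shift in Lemma \ref{upper} is the one used in \cite{AA}. We read the $p$-th moment directly from $Z$, which saves an appeal to concentration. Two-sided moment estimates for real Rademacher chaoses of any order were recently obtained by Meller \cite{M}.

\section{Reduction of the LIL to series}\label{reduction}

We study the statement
\begin{equation}\label{lil}
\limsup_{m\to\infty}\frac{|U_m|}{(m\LL m)^{d/2}}<C\quad\text{a.s.}
\end{equation}
and its decoupled counterpart
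\begin{equation}\label{declil}
\limsup_{m\to\infty}\frac{|V_m|}{(m\LL m)^{d/2}}<C\quad\text{a.s.}
\end{equation}
Here and below $C$ and $D$ are finite positive constants.

\begin{lemma}\label{toseries}
If $h$ is symmetric and satisfies (\ref{lil}), then $\sum_n\p(|R_n|>L_dCa_n)<\infty$. If in addition $\E|h|<\infty$, then $h$ is canonical.
\end{lemma}

\begin{proof}
Cut $\N$ into consecutive intervals $A_{1,1},\dots,A_{1,d},A_{2,1},\dots$ with $\#A_{n,j}=2^n$, and let $B_n$ be the union of those preceding $A_{n,1}$. For any fixed subsets $A'_{n,j}\subseteq A_{n,j}$, inclusion--exclusion and symmetry give
\[
d!\sum_{\ii\in A'_{n,1}\times\dots\times A'_{n,d}}h(\xui)
=\sum_{I\subseteq I_d}(-1)^{d-\#I}\,U\Big(B_n\cup\bigcup_{j\in I}A'_{n,j}\Big).
\]
For each $I$ the $n$-th set on the right lies between $B_n$ and $B_{n+1}$. Hence a single permutation of $\N$ turns all these sets into initial segments, the $n$-th of length at most $2dN$, and (\ref{lil}) applies to them. For fixed signs $s_i=\pm1$, the sum
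\[
T_n=\sum_{\ii\in A_{n,1}\times\dots\times A_{n,d}}s_{i_1}\cdots s_{i_d}h(\xui)
\]
is a signed combination of $2^d$ sums of the above form. Thus $\limsup|T_n|/a_n<C'$ a.s., with $C'=L_dC$. By Fubini's theorem this persists if the signs are independent random variables, independent of the sample. The $T_n$ are then independent, so $\sum_n\p(|T_n|>C'a_n)<\infty$ by the Borel--Cantelli lemma. For Rademacher signs $T_n$ has the law of $R_n$, which proves the first claim.

Next take $s_i=1$ on the intervals $A_{n,d}$ and Rademacher signs elsewhere. Then $T_n$ has the law of a chaos of order $d-1$ with coefficients $NZ_{n,\ii'}$, where
\[
Z_{n,\ii'}=\frac1N\sum_{i_d\le N}h(\xdi),\qquad \ii'=(i_1,\dots,i_{d-1}).
\]
By (\ref{PZ}) with $p=2$, applied conditionally on the sample, with probability tending to one
\[
N^{1-d}\sum_{|\ii'|\le N}|Z_{n,\ii'}|^2\le N^{-1-d}(2C'a_n)^2=4C'^2\ell_n^d/N.
\]
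For fixed $n$ the $Z_{n,\ii'}$ have a common law, so $\E\min(1,|Z_{n,(1,\dots,1)}|^2)\to0$. If $h$ is integrable, the law of large numbers shows that this limit is $\E\min(1,|\E_dh|^2)$. Hence $\E_dh=0$ a.s., and $h$ is canonical by symmetry.
\end{proof}

\begin{lemma}\label{fromseries}
If $h$ is canonical and $\sum_n\E(|R_n|/a_n-D)_+<\infty$, then (\ref{lil}) and (\ref{declil}) hold with $C=L_dD$.
\end{lemma}

\begin{proof}
Put $D'=(2d)^dD$ and consider the convex function $\Phi(x)=(|x|/a_n-D')_+$. Following Hoeffding \cite{H}, average the sum
\[
\sum_{|\ii|\le N}h\big(X_{\pi(i_1)},X_{\pi(N+i_2)},\dots,X_{\pi((d-1)N+i_d)}\big),
\]
which has the law of $V_N$, over all permutations $\pi$ of $\{1,\dots,dN\}$. The result is $cU_{dN}$ with $c\ge d^{-d}$. Recall that $\E\Phi(\sum\xi_i)\le\E\Phi(2\sum\varepsilon_i\xi_i)$ for independent centered vectors $\xi_i$. Jensen's inequality, followed by this symmetrization in each of the $d$ coordinates, gives
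\[
\E\Phi(U_{dN})\le\E\Phi(d^dV_N)\le\E\Phi((2d)^dR_n)=(2d)^d\,\E(|R_n|/a_n-D)_+.
\]
As $h$ is canonical, $(U_m)$ is a martingale, and by Doob's inequality
\[
\p\Big(\max_{m\le dN}|U_m|\ge2D'a_n\Big)\le\E\Phi(U_{dN})/D'.
\]
These probabilities are summable, and $a_n\le L_d(m\LL m)^{d/2}$ for $N/2<m\le N$. This yields (\ref{lil}). The same argument for the martingale $(V_m)_{m\le N}$ yields (\ref{declil}).
\end{proof}

\section{The randomized decoupled case}\label{randomized}

The conditions of \cite{AL2} involve the following truncated norms.

\begin{defi}\label{kernelnorm}
For an integrable kernel $h$ and $u\ge1$ let
\[
\|h\|_{K,\J,u}=\sup\E\Big[\langle h(X),f_0(X_K)\rangle\prod_{l=1}^kf_l(X_{J_l})\Big],
\]
the supremum being taken over $f_0\colon\Sigma^K\to H$ and $f_l\colon\Sigma^{J_l}\to\R$ with $\|f_l\|_2\le1$ and $\|f_l\|_\infty\le u$ for $0\le l\le k$. (If $K=\emptyset$, then $f_0$ is a vector in the unit ball of $H$.)
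\end{defi}

The integrability condition is
\begin{equation}\label{int}
\E\frac{|h|^2}{(\LL|h|)^d}<\infty.
\end{equation}
It implies $\E|h|^{3/2}<\infty$. The growth conditions are
\begin{equation}\label{growth}
\limsup_{u\to\infty}\frac{\|h\|_{K,\J,u}}{(\LL u)^{(d-\deg\J)/2}}<D\qquad\text{for all }(K,\J).
\end{equation}

\begin{theorem}\label{core}
Let $h\colon\Sigma^d\to H$ be an arbitrary kernel. If
\begin{equation}\label{series}
\sum_n\p(|R_n|>Ca_n)<\infty,
\end{equation}
then (\ref{int}) holds, and (\ref{growth}) holds with $D=L_dC$. Conversely, (\ref{int}) and (\ref{growth}) imply
\begin{equation}\label{meanseries}
\sum_n\E\big(|R_n|/a_n-L_dD\big)_+<\infty.
\end{equation}
\end{theorem}

\section{Necessity}\label{necessity}

\begin{lemma}\label{integrability}
Let $G$ be a nonnegative kernel and $c$ a constant such that almost surely $M_nG\le c\,\ell_n^d$ for all large $n$. Then $\E\,G/(\LL G)^d<\infty$.
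\end{lemma}

\begin{proof}
Call an event $m$-invariant if it is unchanged when the first $2^m$ terms of any one of the sequences $(X_i^{(j)})_i$ are permuted. For such an event $\Gamma$ and any kernel $\psi\ge0$,
\begin{equation}\label{exchange}
\E[\Ind{\Gamma}M_0\psi]=\E[\Ind{\Gamma}M_m\psi].
\end{equation}
The random variable
\[
\tau=\min\{m\ge1\colon M_nG\le c\,\ell_n^d\text{ for all }n\ge m\}
\]
is a.s.\ finite. The event $\{\tau\le m\}$ is $m$-invariant, so $\{\tau=m\}$ is $(m-1)$-invariant. On the latter event $M_{m-1}G\le2^dM_mG\le2^dc\,\ell_m^d$. Hence, by (\ref{exchange}),
\begin{equation}\label{stopped}
\E\frac{M_0G}{\ell_\tau^d}=\sum_{m\ge1}\ell_m^{-d}\,\E[\ind{\tau=m}M_{m-1}G]\le2^dc.
\end{equation}
For $r\ge1$ let $G_r=G\ind{2^r\le G<2^{r+1}}$. By (\ref{exchange}) and (\ref{variance}),
\[
\E[\ind{\tau\le4r}M_0G_r]=\E[\ind{\tau\le4r}M_{4r}G_r]\ge\p(\tau\le4r)\,\E G_r-\sqrt d\,2^{1-r}.
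\]
Divide by $\ell_{4r}^d$ and sum over $r$. By (\ref{stopped}) the left-hand sides add up to at most $2^dc$. Since $\p(\tau\le4r)\to1$, we get $\sum_r\ell_{4r}^{-d}\,\E G_r<\infty$. This is the assertion, because $\ell_{4r}/\LL2^r\to1$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{core}]
Applying (\ref{PZ}) with $p=2$ conditionally on the sample, we get
\[
\p\big(M_n|h|^2>4C^2\ell_n^d\big)\le e^{4d}\,\p(|R_n|>Ca_n).
\]
So (\ref{int}) follows from the Borel--Cantelli lemma and Lemma \ref{integrability} with $G=|h|^2$.

We turn to (\ref{growth}). Let $u$ be large and $m=\lceil12(d+1)\log_2u\rceil$. Since $\sum_{n=m}^{2m}1/n\ge\log2$, by (\ref{series}) there is $n\in[m,2m]$ with
\begin{equation}\label{goodn}
\p(|R_n|>Ca_n)\le1/n.
\end{equation}
We have $u^{d+1}\le N^{1/12}$, and $\ell_n/\LL u\to1$ as $u\to\infty$.

Take $f_0,\dots,f_k$ as in Definition \ref{kernelnorm} and put $\psi=\langle h,f_0\rangle f_1\cdots f_k$, so that $|\psi|\le u^{d+1}|h|$. Split $\psi$ according to whether $|h|\le N^{1/3}$ or not, and use (\ref{variance}) for the first part. This gives
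\[
\E|M_n\psi-\E\psi|\le u^{d+1}\kappa N^{-1/6}\le\kappa N^{-1/12},\qquad\kappa=\sqrt d+2\E|h|^{3/2}.
\]
By Markov's inequality, with probability at least $1/2$ we have
\[
M_n\psi\ge\E\psi-4\kappa N^{-1/12}\qquad\text{and}\qquad M_n|f_l|^2\le4(d+1),\quad0\le l\le k.
\]
Let $p=\ell_n/(4d)$. For large $u$ we have $2\le p\le N/u^2$, so on this event the arrays
\[
\alpha^{(l)}_{\ii_{J_l}}=\big(4(d+1)N^{\#J_l}\big)^{-1/2}f_l\big((X^{(j)}_{i_j})_{j\in J_l}\big)
\]
satisfy the assumptions of Lemma \ref{lower}. Writing $\E_\varepsilon$ for integration in the signs, we obtain there
\[
\tfrac12(\E_\varepsilon|R_n|^p)^{1/p}\ge L_d^{-1}\ell_n^{k/2}N^{d/2}\big(\E\psi-4\kappa N^{-1/12}\big)=:t.
\]
By (\ref{PZ}), $\p(|R_n|\ge t)\ge\frac12e^{-2dp}=\frac12(n+2)^{-1/2}>1/n$. Now (\ref{goodn}) forces $t\le Ca_n$, that is,
\[
\E\psi\le L_dC\ell_n^{(d-k)/2}+4\kappa N^{-1/12}.
\]
The choice of $n$ did not depend on the $f_l$. Taking the supremum over them and letting $u\to\infty$ proves (\ref{growth}).
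\end{proof}

\section{Sufficiency}\label{sufficiency}

For a bounded kernel $g$ let $\|g\|_{K,\J}$ be the supremum in Definition \ref{kernelnorm} without the constraints on $\|f_l\|_\infty$. We write $\|g\|^\mu_{K,\J}$ when the law $\bP^d$ of $X$ is replaced, both in the integral and in the $L^2$ norms, by another product probability measure $\mu$.

Let $\bP_n^{(j)}$ be the empirical measure of $X_1^{(j)},\dots,X_N^{(j)}$ and let $\mu_n=\bP_n^{(1)}\otimes\dots\otimes\bP_n^{(d)}$. Then
\begin{equation}\label{empirical}
\big\|(g(\xdi))_{|\ii|\le N}\big\|_{K,\J}=N^{d/2}\|g\|^{\mu_n}_{K,\J}.
\end{equation}
Ties in the sample do no harm here: averaging $\alpha^{(l)}$ over indices that carry the same sample values preserves the sum in Definition \ref{arraynorm} and does not increase $|\alpha^{(l)}|$.

In the next two lemmas the pair $(K,\J)$ is fixed. The first one moves the truncation from the test functions to the kernel.

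\begin{lemma}\label{truncation}
Assume (\ref{int}). For every sufficiently large $u$ there is a set $B\subseteq\{|h|\le u^{2d+4}\}$ such that
\[
\p(X\notin B)\le u^{-1/2}\qquad\text{and}\qquad\|h\Ind{B}\|_{K,\J}\le\|h\|_{K,\J,u}+1.
\]
\end{lemma}

\begin{proof}
Let $t=u^{2d+4}$ and $\bar h=h\ind{|h|\le t}$. By (\ref{int}), $\E|\bar h|^2=O((\LL u)^d)$. Put
\[
B_l=\{x_{J_l}\colon\E_{J_l^c}|\bar h|^2\le u\},\qquad
B=\{x\colon|h(x)|\le t,\ x_{J_l}\in B_l\text{ for }0\le l\le k\}.
\]
Then $\p(X\notin B)\le\E|h|/t+(d+1)\E|\bar h|^2/u\le u^{-1/2}$ for large $u$.

Testing $h\Ind{B}$ against functions $f_l$ is the same as testing $\bar h$ against $f_l\Ind{B_l}$. So we have to bound $\E\langle\bar h,f_0\rangle f_1\cdots f_k$ when $\|f_l\|_2\le1$ and $f_l=0$ off $B_l$. Replace the $f_l$, one by one, by $f_l\ind{|f_l|\le u}$. By the Cauchy--Schwarz inequality in $X_{J_l^c}$, each replacement changes the expectation by at most
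\[
\E\Big[|f_l|\ind{|f_l|>u}\big(\E_{J_l^c}|\bar h|^2\big)^{1/2}\Big]\le u^{-1}u^{1/2}.
\]
Then replace $\bar h$ by $h$, at a cost of at most $u^{d+1}\E|h|\ind{|h|>t}\le u^{-1}\E|h|^{3/2}$. The expectation is now at most $\|h\|_{K,\J,u}$, and the total error tends to $0$ as $u\to\infty$.
\end{proof}

The second lemma compares the empirical norms with the true ones. We measure the error by the increasing function
\[
\varphi(t)=\min(t^2,\sqrt t),\qquad t\ge0,
\]
which satisfies $\varphi(t_1+\dots+t_m)\le m^2\sum_i\varphi(t_i)$.

\begin{lemma}\label{sampling}
Let $g_n$ be bounded kernels with $|g_n|^2\le w$, where $\E w<\infty$. Then
\[
\sum_n\E\,\varphi\Big(\big[(\|g_n\|^{\mu_n}_{K,\J})^2-\|g_n\|_{K,\J}^2\big]_+\Big)\le L_d\,\E w.
\]
\end{lemma}

\begin{proof}
Let $\mu_{n,j}=\bP_n^{(1)}\otimes\dots\otimes\bP_n^{(j)}\otimes\bP^{d-j}$. These measures lead from $\bP^d$ to $\mu_n$ in $d$ steps. It is therefore enough to fix $j\in I_d$ and show that $\sum_n\E\varphi(\delta_n)\le L_d\E w$, where
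\[
\delta_n=\big[(\|g_n\|^{\mu_{n,j}}_{K,\J})^2-(\|g_n\|^{\mu_{n,j-1}}_{K,\J})^2\big]_+.
\]

\medskip\noindent\textbf{Step 1} (a fixed $n$). Condition on the first $j-1$ sequences, and denote the conditional expectation by $\E'$. The two measures share all marginals but the $j$-th. Let $H_i$, for $i\in I_d\setminus\{j\}$, be the $L^2$ space of the $i$-th marginal, and let $H_0=H$. Let $y_n(x)$ be the integral of $w$ against these $d-1$ marginals, the $j$-th argument being equal to $x$.

The sets $K\cup\{0\},J_1,\dots,J_k$ partition $\{0,\dots,d\}$. Let $Q$ be the one containing $j$. The section of $g_n$ at $x_j=x$ belongs to $\bigotimes_{i\ne j}H_i$, so it defines a Hilbert--Schmidt operator
\[
v(x)\colon\bigotimes_{i\notin Q}H_i\to\bigotimes_{i\in Q\setminus\{j\}}H_i
\]
(an empty tensor product is $\R$). The operator $W(x)=v(x)^*v(x)$ is positive and $\|W(x)\|_{HS}\le\|v(x)\|_{HS}^2\le y_n(x)$. Suppose that the $j$-th marginal is $\nu$. Maximizing first over the test function of the block $Q$, we find that the squared norm of $g_n$ equals
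\begin{equation}\label{gram}
\sup_z\int|v(x)z|^2\,\nu(dx)=\sup_z\Big\langle\Big(\int W\,d\nu\Big)z,z\Big\rangle.
\end{equation}
Here $z$ runs over the tensor products of test functions of the other blocks. These form a subset of the unit ball which does not depend on $\nu$.

We compare (\ref{gram}) for $\nu=\bP_n^{(j)}$ and $\nu=\bP$. Since $W$ is positive, $\delta_n\le\xi+\eta$, where
\[
\xi=\Big\|\int_{\{y_n\le N\}}W\,d(\bP_n^{(j)}-\bP)\Big\|_{HS},\qquad
\eta=\int_{\{y_n>N\}}y_n\,d\bP_n^{(j)}.
\]
The formula for the variance of an i.i.d.\ sum in a Hilbert space and the subadditivity of the square root give, respectively,
\[
\E'\xi^2\le N\int_{\{y_n\le N\}}(y_n/N)^2\,d\bP,\qquad
\E'\sqrt\eta\le N\int_{\{y_n>N\}}\sqrt{y_n/N}\,d\bP.
\]
As $\varphi(\delta_n)\le4(\xi^2+\sqrt\eta)$, we conclude that
\begin{equation}\label{fixedn}
\E\varphi(\delta_n)\le4\cdot2^n\,\E\varphi(Y_n/2^n),\qquad Y_n=y_n(X_1^{(j)}).
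\end{equation}

\medskip\noindent\textbf{Step 2} (summation over $n$). If $w_j$ denotes $w$ with its last $d-j$ arguments integrated out, then
\[
Y_n=N^{1-j}\sum_{i_1,\dots,i_{j-1}\le N}w_j\big(X^{(1)}_{i_1},\dots,X^{(j-1)}_{i_{j-1}},X_1^{(j)}\big).
\]
Thus $\E Y_n=\E w$. Halving the range of each index shows that $Y_{n+1}$ is an average of $2^{j-1}$ variables distributed as $Y_n$.

The function $F(t)=t+2-2\sqrt{1+t}$ is strictly convex and $0\le F(t)\le t$ for $t\ge0$. The difference
\[
F(t)-2F(t/2)=4\sqrt{1+t/2}-2\sqrt{1+t}-2
\]
is positive for $t>0$. It is asymptotic to $t^2/8$ at zero and to $(2\sqrt2-2)\sqrt t$ at infinity, so it is at least $c\,\varphi(t)$ for a universal $c>0$. Put $b_n=2^n\,\E F(Y_n/2^n)\in[0,\E w]$. By Jensen's inequality $b_{n+1}\le2^{n+1}\E F(Y_n/2^{n+1})$, and hence
\[
c\,2^n\,\E\varphi(Y_n/2^n)\le b_n-b_{n+1}.
\]
Summing over $n$ and using (\ref{fixedn}) completes the proof.
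\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{core}]
Dividing $h$ by $D$, we may assume $D=1$. We consider only large $n$. For each pair $(K,\J)$ let $B$ be the set given by Lemma \ref{truncation} for $u=N^{8d}$, and let $g_n=\ell_n^{-d/2}h\Ind{B}$. By that lemma and (\ref{growth}),
\[
|g_n|^2\le w:=\frac{2|h|^2}{(\LL|h|)^d},\qquad\|g_n\|_{K,\J}\le2\ell_n^{-\deg\J/2}.
\]
Let $\Delta_n$ be the maximum, over all pairs, of $[(\|g_n\|^{\mu_n}_{K,\J})^2-\|g_n\|_{K,\J}^2]_+$, each pair being taken with its own $g_n$. Lemma \ref{sampling} gives
\begin{equation}\label{errors}
\sum_n\E\varphi(\Delta_n)<\infty.
\end{equation}

Let $\Omega_n$ be the event that all the points $\xdi$, $|\ii|\le N$, belong to all the sets $B$. Then $\p(\Omega_n^c)\le L_dN^{-3d}$, and by H\"older's inequality
\[
\E|R_n|\Ind{\Omega_n^c}\le N^d\|h\|_{3/2}\,\p(\Omega_n^c)^{1/3}\le L_d\|h\|_{3/2}.
\]
Since $\sum1/a_n<\infty$, the events $\Omega_n^c$ make a finite contribution to (\ref{meanseries}).

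Fix a sample in $\Omega_n$. Then $S=R_n/a_n$ is a Rademacher chaos, and by (\ref{empirical}) its array of coefficients satisfies $\|A\|_{K,\J}^2\le4\ell_n^{-\deg\J}+\Delta_n$ for every pair. By Lemma \ref{upper} there is $\Lambda$, depending only on $d$, such that
\[
(\E_\varepsilon|S|^p)^{1/p}\le\Lambda\max(1,p^d\Delta_n)^{1/2},\qquad1\le p\le\ell_n.
\]
If $\Delta_n>1$, take $p=1$ to get $\E_\varepsilon|S|\le\Lambda\varphi(\Delta_n)$. If $\Delta_n\le1$, take $p=\min(\ell_n,\Delta_n^{-1/d})$. Since $(t-1)_+\le t^p$ for $t\ge0$,
\[
\E_\varepsilon\Big(\frac{|S|}{e^2\Lambda}-1\Big)_+\le e^{-2p}\le n^{-2}+L_d\Delta_n^2.
\]
In both cases $\E_\varepsilon(|S|-e^2\Lambda)_+\le L_d(n^{-2}+\varphi(\Delta_n))$. Together with (\ref{errors}) this proves (\ref{meanseries}).
\end{proof}

\section{The undecoupled case}\label{final}

We can now derive the main result of \cite{AL2}.

\begin{theorem}[Adamczak and Lata{\l}a]\label{main}
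A symmetric kernel $h\colon\Sigma^d\to H$ satisfies the LIL (\ref{lil}) for some $C$ if and only if it satisfies (\ref{int}), is canonical, and satisfies (\ref{growth}) for some $D$. One can take $D=L_dC$ in the direct implication and $C=L_dD$ in the converse.
\end{theorem}

\begin{proof}
Assume (\ref{lil}). The first part of Lemma \ref{toseries} and Theorem \ref{core} give (\ref{int}), and (\ref{growth}) with $D=L_dC$. In particular $h$ is integrable, so it is canonical by the second part of Lemma \ref{toseries}. The converse follows from Theorem \ref{core} and Lemma \ref{fromseries}.
\end{proof}

\paragraph{Remark} Symmetry was not used for sufficiency. For necessity it is a normalization: $U_m$ depends only on the symmetrization of $h$, to which the theorem applies.

\medskip
The decoupled characterization of \cite{AL2}, in which the diagonal terms are included, follows as well.

\begin{cor}
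If $h$ is canonical, then (\ref{declil}) holds for some $C$ if and only if (\ref{int}) holds and (\ref{growth}) holds for some $D$. The constants are related as in Theorem \ref{main}.
\end{cor}

\begin{proof}
Sufficiency is again contained in Theorem \ref{core} and Lemma \ref{fromseries}. Assume (\ref{declil}) and define a kernel on $(\Sigma^2,\bP^2)$ by
\[
\tilde h\big((x_1^+,x_1^-),\dots,(x_d^+,x_d^-)\big)=\sum_{\sigma\in\{+,-\}^d}\sigma_1\cdots\sigma_d\,h(x_1^{\sigma_1},\dots,x_d^{\sigma_d}).
\]
Consider the integer intervals $B_n=[1,2N]$, $A_n^+=(2N,3N]$ and $A_n^-=(3N,4N]$. Let $V_n^\sigma$ be the sum of $h(\xdi)$ over $\ii\in\prod_j(B_n\cup A_n^{\sigma_j})$. Permuting each of the $d$ sequences, we see that $(V_n^\sigma)_n$ has the law of $(V_{3\cdot2^n})_n$. So $T_n=\sum_\sigma\sigma_1\cdots\sigma_dV_n^\sigma$ satisfies $\limsup|T_n|/a_n<L_dC$ a.s.

All terms with an index in $B_n$ cancel in $T_n$. Hence the $T_n$ are independent, and $T_n$ is a decoupled $U$-statistic with kernel $\tilde h$ and sample size $N$. Exchanging $x_j^+$ and $x_j^-$ changes the sign of $\tilde h$, so $T_n$ has the same law as its randomized version. By the Borel--Cantelli lemma $\tilde h$ satisfies (\ref{series}) with constant $L_dC$. By Theorem \ref{core} it satisfies (\ref{int}), and (\ref{growth}) with $D=L_dC$.

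Since $h$ is canonical, it is obtained from $\tilde h$ by integrating out $x_1^-,\dots,x_d^-$. Therefore $\|h\|_{K,\J,u}\le\|\tilde h\|_{K,\J,u}$. Condition (\ref{int}) passes from $\tilde h$ to $h$ by Jensen's inequality, because $t^2/(\LL t)^d$ is increasing and convex for large $t$.
\end{proof}

\end{document}
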